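# Orthonormal dilations of Parseval wavelets beyond integer scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dutkay, Han, Picioroaga and Sun proved that every Parseval wavelet for the Baumslag–Solitar group $BS(1,2)$ dilates to an orthonormal wavelet. We prove this for every $BS(p,q)$. More generally, we determine exactly which HNN extensions of countable abelian groups have this property. We also prove it for every injective endomorphism of a finitely generated torsion-free nilpotent group, and for coprime $p,q$ we decide when the dilation is unique. Finally, for every non-integer rational scale we construct a Schwartz Parseval wavelet in $L^2(\mathbb R)$ all of whose orthonormal dilations have noncommuting translations.

## 1. Introduction

Let $\Gamma$ be a countable group and $\theta:A\to B$ an isomorphism between two of its subgroups. Consider the HNN extension
$$G=\langle \Gamma,u\mid uau^{-1}=\theta(a),\ a\in A\rangle .$$
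The basic example is $BS(p,q)=\langle t,u\mid ut^pu^{-1}=t^q\rangle$. Its relation is satisfied by unit translation and scaling by $q/p$. All representations below are unitary and act on separable Hilbert spaces.

Let $\pi$ represent $G$ on $H$. A finite or countable family $(\psi_i)_{i\in I}$ is a *Parseval* (respectively *orthonormal*) *wavelet* if
$$\{\pi(u^j\gamma)\psi_i: j\in\mathbb Z,\ \gamma\in\Gamma,\ i\in I\}$$
is a Parseval frame (respectively an orthonormal basis) of $H$.

An *orthonormal dilation* is an orthonormal wavelet $(\tilde\psi_i)_{i\in I}$ for a representation $\tilde\pi$ of $G$ containing $\pi$, such that $P_H\tilde\psi_i=\psi_i$. The index set is unchanged, so a single wavelet dilates to a single wavelet. Two dilations are *equivalent* if some unitary intertwiner fixes $H$ pointwise and matches the generators. We say that $G$, with the given presentation, has the *dilation property* if every Parseval wavelet has an orthonormal dilation.

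### Previous results

Han and Larson [HL] proved dilation theorems for full group orbits and for Gabor systems. Dutkay, Han, Picioroaga and Sun [DHPS, Theorem 2.6] dilated every singly generated Parseval wavelet for $BS(1,2)$, and gave examples of non-uniqueness. Bownik, Jasper and Speegle [BJS] determined the non-tight frames to which that theorem extends, for the same group.

The most general groups treated so far, to my knowledge, are those of Currey and Mayeli [CM]. They assume that $A=\Gamma$ and that every representation of $\Gamma$ has the form $\sigma\circ\theta$. This root hypothesis holds for nonsingular integer matrices on $\mathbb Z^d$.

The arXiv version of [CM] also asserts the root hypothesis for certain two-step nilpotent groups. However, it fails for the Heisenberg group with generators $x,y$, central commutator $z$, and $\theta:x,y,z\mapsto x^2,y^2,z^4$. Indeed, suppose $\sigma\circ\theta$ is the irreducible representation on $\mathbb C^2$ by Pauli matrices, so that $\sigma(z)^4=-1$. Then $\sigma$ is irreducible, so $\sigma(z)$ is a scalar. It has determinant one, which is a contradiction. Corollary C below recovers the dilation theorem for these groups.

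All these wavelet results assume $A=\Gamma$. Their proofs use the action of $\Gamma$ on the span of a whole half-line of scales, obtained by permuting the frame vectors. At scale $3/2$, no nonzero translation permutes the indices of a half-line of scales.

### New results

Let $A_n$ and $B_n$ be the domain and range of the partially defined map $\theta^n$. These are decreasing sequences of subgroups, with
$$A_0=B_0=\Gamma,\qquad A_1=A,\qquad B_1=B,\qquad B_{n+1}=\theta(A\cap B_n).$$
Consider the condition
$$A_nB_n=AB\qquad\text{for all }n\ge1. \tag{T}$$
It holds automatically when $A=\Gamma$.

**Theorem A.** *If $\Gamma$ is abelian, then $G$ has the dilation property if and only if* (T) *holds.*

**Theorem B.** *Suppose that $A$ and $B$ have finite index in $\Gamma$, and that every finite conjugacy class of $\Gamma$ is a singleton. If* (T) *holds, then $G$ has the dilation property.*

For $M\in GL_d(\mathbb Q)$, write $G_M$ for the group given by $\Gamma=\mathbb Z^d$, $A=\mathbb Z^d\cap M^{-1}\mathbb Z^d$ and $\theta=M|_A$.

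**Corollary C.** *The dilation property holds for:*

1. *$BS(p,q)$, for all nonzero integers $p,q$;*
2. *$G_M$, for every invertible diagonal rational matrix $M$;*
3. *the HNN extension of a finitely generated torsion-free nilpotent group by any injective endomorphism.*

*Proof.* In (1), let $k=\gcd(p,q)$. For $n\ge1$ we have $A_n=k(p/k)^n\mathbb Z$ and $B_n=k(q/k)^n\mathbb Z$, so $A_n+B_n=k\mathbb Z$. Part (2) follows coordinatewise.

In (3), the image has full Hirsch length and hence finite index. If $x$ has a finite conjugacy class, then each $y$ satisfies $(xyx^{-1})^n=y^n$ for some $n\geq1$. Roots are unique in torsion-free nilpotent groups, so $x$ is central. ∎

Call a family *$\ell^2$-independent* if it satisfies no nontrivial linear relation with square-summable coefficients. The next result also adds to [DHPS] in the original case $BS(1,2)$.

**Theorem D.** *Let $p,q$ be coprime and nonzero. A Parseval wavelet for $BS(p,q)$ has exactly one orthonormal dilation, up to equivalence, if and only if both of the following hold:*

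- *$|q|=1$, or $\{\pi(u^jt^k)\psi_i:j>0,\ k\in\mathbb Z,\ i\in I\}$ is $\ell^2$-independent;*
- *$|p|=1$, or $\{\pi(u^jt^k)\psi_i:j<0,\ k\in\mathbb Z,\ i\in I\}$ is $\ell^2$-independent.*

The general proof of necessity in Theorem A uses countably many generators. The same obstruction also occurs for a single smooth wavelet in Euclidean space. Let $G_M$ act on $L^2(\mathbb R^d)$ by
$$\pi(u)f=|\det M|^{-1/2}f(M^{-1}\cdot),\qquad \pi(k)f=f(\cdot-k).$$

**Theorem E.**

1. *Let $q>p\ge2$ be coprime. There is a Parseval wavelet $\psi\in L^2(\mathbb R)$ of scale $q/p$, with $\hat\psi\in C_c^\infty(\mathbb R\setminus\{0\})$, such that $\tilde\pi(t)$ and $\tilde\pi(u^3tu^{-3})$ fail to commute in every orthonormal dilation.*
2. *There are an expanding matrix $M\in GL_4(\mathbb Q)$ and a Parseval wavelet $\psi\in L^2(\mathbb R^4)$ for $G_M$, with $\hat\psi\in C_c^\infty(\mathbb R^4\setminus\{0\})$, that has no orthonormal dilation.*

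Thus a Parseval wavelet of rational scale $q/p>1$ always dilates for $BS(p,q)$. For the affine quotient $\mathbb Z[1/pq]\rtimes\mathbb Z$, the dilation theorem holds exactly when the scale is an integer.

**Sources of ideas.** Extracting roots one scale at a time comes from [DHPS, CM]. Condition (T) is a discrete analogue of Willis's factorization condition for tidy subgroups [W]. The decomposition in Section 4 is modelled on Lax–Phillips scattering [LP]. Von Neumann algebra methods for constructing wavelets go back to [BCMO]. The matrix in Section 5 is analogous to an unextendible product basis [BDM].

## 2. The two halves of the frame operator

Fix a Parseval wavelet and put $U=\pi(u)$. Let $\mathcal W=\ell^2(\Gamma\times I)$, with standard basis $e_{\gamma,i}$ and left regular action $\lambda$ of $\Gamma$. The operator
$$C:H\to\mathcal W,\qquad Cf=(\langle f,\pi(\gamma)\psi_i\rangle)_{\gamma,i},$$
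intertwines $\pi|_\Gamma$ with $\lambda$.

Let $\mathcal K=\ell^2(\mathbb Z,\mathcal W)$, and identify $\mathcal W$ with coordinate $0$. Let $(Vx)_j=x_{j-1}$. Write $\Pi_{>0},\Pi_{\le0}$, and so on, for the coordinate projections. The Parseval identity says that
$$\Theta:H\to\mathcal K,\qquad \Theta f=(CU^{-j}f)_j,$$
is an isometry. It satisfies $\Theta U=V\Theta$. Conversely, any bounded $\Gamma$-intertwiner $C$ for which $\Theta$ is isometric comes from the Parseval wavelet $\psi_i=C^*e_{1,i}$.

A *model* is a representation $\rho$ of $G$ on $\mathcal K$ such that
$$\rho(u)=V,\qquad \rho(\gamma)|_{\mathcal W}=\lambda(\gamma),\qquad \rho(\gamma)\Theta=\Theta\pi(\gamma)\qquad(\gamma\in\Gamma).$$

**Lemma 1.** *Models correspond bijectively to equivalence classes of orthonormal dilations.*

*Proof.* Given a model, identify $H$ with $\Theta H$ and take $\tilde\psi_i=e_{1,i}$. This is a dilation because $\Theta^*e_{1,i}=\psi_i$. Conversely, the analysis operator of a dilation is a unitary onto $\mathcal K$. It extends $\Theta$ and carries $\tilde\pi$ to a model. An equivalence between models fixes every $V^je_{\gamma,i}$, so it is the identity. ∎

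**Lemma 2.** *Condition* (T) *holds if and only if $B\subset AB_n$ for all $n\geq1$.*

*Proof.* Necessity is clear. For sufficiency, let $m,n\ge1$ and $x\in A_m$. Since $\theta^m(x)\in B_m\subset B$, we can write $\theta^m(x)=ab$ with $a\in A$ and $b\in B_{m+n}$. Then $a\in A\cap B_m$, and
$$x=\theta^{-m}(a)\,\theta^{-m}(b)\in A_{m+1}B_n.$$
Hence $A_mB_n=A_{m+1}B_n$. It follows that $AB=AB_n=A_nB_n$. ∎

Define
$$S_j=U^jC^*CU^{-j},\qquad S_+=\sum_{j>0}S_j,\qquad S_-=\sum_{j<0}S_j .$$
The sums converge strongly, and $S_-+S_0+S_+=1$. Let $\Delta$ be the subgroup of $\Gamma$ generated by $A$ and $B$. The next lemma replaces the missing permutation action on a half-line of scales.

**Lemma 3.** *Under* (T), *the operators $S_+$ and $S_-$ commute with $\pi(\Delta)$.*

*Proof.* The operator $S_j$ commutes with $\pi(u^j\Gamma u^{-j})$. So it commutes with $\pi(B_n)$ for $0\le j\le n$, and with $\pi(A_n)$ for $-n\le j\le0$.

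Fix $\gamma\in A\cup B$. For each $n$, write $\gamma=ab$ with $a\in A_n$ and $b\in B_n$. Then
$$\pi(\gamma)\Big(\sum_{j=1}^nS_j\Big)\pi(\gamma)^*+\sum_{j=-n}^0S_j=\pi(a)\Big(\sum_{j=-n}^nS_j\Big)\pi(a)^*\le1 .$$
Letting $n\to\infty$ gives $\pi(\gamma)S_+\pi(\gamma)^*\le S_+$. The same inequality holds for $\gamma^{-1}$, so equality holds. Finally, $S_-=1-S_0-S_+$. ∎

## 3. Extending representations on the same space

Call a representation *subregular* if it embeds in a multiple of the regular representation. By polar decomposition, $\sigma$ embeds in $\sigma'$ whenever there is a bounded injective intertwiner $\sigma\to\sigma'$, or a bounded intertwiner $\sigma'\to\sigma$ with dense range. Polar decomposition and Zorn's lemma also show that a subregular representation is a direct sum of subrepresentations of the regular representation.

**Lemma 4.** *Let $\Sigma\subset\Sigma'$ be countable groups.*

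(a) *If $\Sigma'$ is abelian, every representation of $\Sigma$ extends to $\Sigma'$ on the same space.*

(b) *Suppose that $\Sigma'$ is nonabelian, its finite conjugacy classes are singletons, and $m=[\Sigma':\Sigma]<\infty$. Then every subregular representation of $\Sigma$ extends, on the same space, to a subregular representation of $\Sigma'$.*

*Proof.* (a) The restriction map $\widehat{\Sigma'}\to\widehat\Sigma$ is a continuous surjection of compact metrizable spaces, so it has a Borel section. Push the spectral measure forward by this section.

(b) Let $\mathcal N\subset\mathcal M$ be the right group von Neumann algebras of $\Sigma\subset\Sigma'$, and let $Z$ be the centre of $\Sigma'$. The Fourier coefficients of a central element of a group von Neumann algebra are supported on finite conjugacy classes. An element with a finite $\Sigma$-class has a finite $\Sigma'$-class. Therefore the centres $\mathcal Z(\mathcal M)$ and $\mathcal Z(\mathcal N)$ are generated by $Z$ and $Z\cap\Sigma$, respectively. In particular, $\mathcal Z(\mathcal N)\subset\mathcal Z(\mathcal M)$.

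The index of $Z$ is infinite, since otherwise all classes would be finite and $\Sigma'$ would be abelian. Representatives of $\Sigma'/Z$ give infinitely many unitaries that are orthonormal for the centre-valued trace of $\mathcal M$. This is impossible in a nonzero summand of the form $M_n(L^\infty)$. So $\mathcal M$ has type $\mathrm{II}_1$.

We use two standard facts [KR, §§6.5, 8.4]. In a type $\mathrm{II}_1$ algebra, each projection is a sum of $m$ equivalent orthogonal projections. In a finite algebra, projections with equal centre-valued traces are equivalent.

Let $E_{\mathcal N}:\mathcal M\to\mathcal N$ and $E:\mathcal M\to\mathcal Z(\mathcal N)$ be the trace-preserving conditional expectations. Then $E=E\circ E_{\mathcal N}$, and $E|_{\mathcal N}$ is the centre-valued trace of $\mathcal N$. The map $E$ also factors through the centre-valued trace of $\mathcal M$, so $E(xy)=E(yx)$ on $\mathcal M$.

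It suffices to extend the representation on $e\ell^2(\Sigma)$, where $e\in\mathcal N$ is a projection. Divide $e$ into $m$ equivalent projections in $\mathcal M$, and let $f$ be one of them. Then $mE(f)=E(e)$.

Choose right translations $r_i$ with $\ell^2(\Sigma')=\bigoplus_{i=1}^m r_i\ell^2(\Sigma)$. This identifies the commutant of the left $\Sigma$-action with $M_m(\mathcal N)$, and $f$ with the matrix $(E_{\mathcal N}(r_i^*fr_k))_{i,k}$. The unnormalized centre-valued trace of this matrix is
$$\sum_iE(r_i^*fr_i)=mE(f)=E(e).$$
So $f$ is equivalent to $\operatorname{diag}(e,0,\dots,0)$ in $M_m(\mathcal N)$. Hence the representation of $\Sigma'$ on $f\ell^2(\Sigma')$ restricts to a copy of the given representation. ∎

## 4. Construction of the dilation

We prove Theorem B and sufficiency in Theorem A together. Assume (T).

In Theorem B we may assume that $\Gamma$ is nonabelian. An element of $\Delta$ with a finite $\Delta$-class is central in $\Gamma$. The centre of $\Gamma$ has infinite index, so $\Delta$ is nonabelian too. Thus Lemma 4(b) applies to $A\subset\Delta$, to $B\subset\Delta$, and to $\Delta\subset\Gamma$.

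In this case $\pi|_\Gamma$ is subregular. To see this, note that all $A_n$ and $B_n$ have finite index, so $\Gamma\cap u^j\Gamma u^{-j}$ has finite index in $\Gamma$. The $\Gamma$-orbit of a frame vector at scale $j$ is therefore a finite union of unitary images of a subfamily of the frame. Hence it is a Bessel family. The analysis operators of these orbits are countably many bounded intertwiners $H\to\ell^2(\Gamma)$, and they separate points. A suitably weighted direct sum of them is a bounded injective intertwiner.

**Step 1: the central part.** Put
$$Y_-=\overline{\Pi_{<0}\Theta H},\qquad Y_+=\overline{\Pi_{>0}\Theta H},\qquad Y=Y_-\oplus\mathcal W\oplus Y_+ .$$
We have $\|\Pi_{>0}\Theta f\|^2=\langle S_+f,f\rangle$ and $\|\Pi_{<0}\Theta f\|^2=\langle S_-f,f\rangle$. By Lemma 3, the formula
$$\rho(\gamma)\Pi\Theta f=\Pi\Theta\pi(\gamma)f\qquad(\gamma\in\Delta), \tag{1}$$
with $\Pi=\Pi_{<0}$ or $\Pi_{>0}$, defines representations of $\Delta$ on $Y_-$ and $Y_+$.

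Set $\rho=\lambda|_\Delta$ on $\mathcal W$. Since $C$ is an intertwiner, (1) then holds also for $\Pi=\Pi_{\le0}$, $\Pi_{\ge0}$ and $1$. In the nonabelian case, (1) shows that $Y_\pm$ embed in $\pi|_\Delta$, so the representation on $Y$ is subregular.

**Step 2: the two tails.** The subspaces
$$VY_-=\overline{\Pi_{\le0}\Theta H}\subset Y_-\oplus\mathcal W,\qquad V^{-1}Y_+=\overline{\Pi_{\ge0}\Theta H}\subset\mathcal W\oplus Y_+$$
are $\Delta$-invariant by (1). So are their complements
$$K_-=(Y_-\oplus\mathcal W)\ominus VY_-,\qquad K_+=(\mathcal W\oplus Y_+)\ominus V^{-1}Y_+ .$$

Let $D_-=\Pi_{<0}\mathcal K\ominus Y_-$ and $D_+=\Pi_{>0}\mathcal K\ominus Y_+$. Then
$$\mathcal K=D_-\oplus Y\oplus D_+,\qquad VD_-=D_-\oplus K_-,\qquad V^{-1}D_+=K_+\oplus D_+ .$$
The spaces $V^nD_+\subset\Pi_{>n}\mathcal K$, $n\geq0$, have zero intersection, and likewise the spaces $V^{-n}D_-$. Iterating therefore gives
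$$D_-=\bigoplus_{n\ge1}V^{-n}K_-,\qquad D_+=\bigoplus_{n\ge1}V^nK_+ .$$

Let $\kappa_0^\pm$ be the representation of $\Delta$ on $K_\pm$. By Lemma 4, we can successively choose representations $\kappa_n^\pm$ of $\Delta$ on $K_\pm$, subregular in the nonabelian case, with
$$\kappa^+_{n+1}(\theta(a))=\kappa_n^+(a),\qquad \kappa^-_{n+1}(a)=\kappa^-_n(\theta(a))\qquad(a\in A). \tag{2}$$
Define $\rho(\gamma)V^{\pm n}x=V^{\pm n}\kappa_n^\pm(\gamma)x$ for $x\in K_\pm$ and $n\ge1$. Now $\rho$ is a representation of $\Delta$ on all of $\mathcal K$.

We claim that
$$V\rho(a)=\rho(\theta(a))V\qquad(a\in A). \tag{3}$$
Use the decomposition
$$\mathcal K=D_-\oplus Y_-\oplus V^{-1}Y_+\oplus(K_+\oplus D_+).$$
On the first and last summands, (3) is exactly (2). On $Y_-$, equation (1) gives
$$V\rho(a)\Pi_{<0}\Theta f=\Pi_{\le0}\Theta U\pi(a)f=\Pi_{\le0}\Theta\pi(\theta(a))Uf=\rho(\theta(a))V\Pi_{<0}\Theta f.$$
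The computation on $V^{-1}Y_+$ is the same, with $\Pi_{\ge0},\Pi_{>0}$ in place of $\Pi_{<0},\Pi_{\le0}$. This proves (3).

**Step 3: from $\Delta$ to $\Gamma$.** Let $\mathcal X=\overline{\Theta H+\mathcal W}$. For $w\in\mathcal W$ we have $\langle\Theta f,w\rangle=\langle Cf,w\rangle$. Hence the maps
$$\Theta f+w\longmapsto\Theta\pi(\gamma)f+\lambda(\gamma)w\qquad(\gamma\in\Gamma)$$
preserve norms and define a representation of $\Gamma$ on $\mathcal X$. On $\Delta$ it agrees with $\rho$.

Thus $\mathcal X^\perp$ is $\Delta$-invariant, and it is subregular in the nonabelian case. Extend the representation on $\mathcal X^\perp$ to $\Gamma$ by Lemma 4. Relation (3) involves only $\Delta$, so it remains true. Setting $\rho(u)=V$ gives a model, and Lemma 1 gives the dilation. ∎

**Proof of Theorem D.** Here $\Delta=\Gamma$. Let $\rho$ be any model. Apply Lemma 3 to its orthonormal wavelet, for which $S_+=\Pi_{>0}$ and $S_-=\Pi_{<0}$. These projections therefore commute with $\rho(t)$. So (1) holds in every model, and $\rho(t)$ is determined on $Y$.

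If $|q|=1$, then $\rho(t)$ is also determined on $\Pi_{>0}\mathcal K$, because $\rho(t)V^jw=V^j\lambda(\theta^{-j}(t))w$ for $j>0$ and $w\in\mathcal W$. If $|p|=1$, it is similarly determined on $\Pi_{<0}\mathcal K$.

Next, $D_+=\Pi_{>0}\mathcal K\cap\ker\Theta^*$ is the space of $\ell^2$ relations among the frame vectors with $j>0$. The same holds for $D_-$ and $j<0$. Thus the two stated conditions imply uniqueness.

Conversely, suppose $|q|>1$ and $D_+\ne0$. Then $K_+\neq0$. Multiply $\kappa_1^+(t)$ by $e^{2\pi i/q}$ and continue the recursion (2). This produces a different model. The case $|p|>1$, $D_-\neq0$ is symmetric. ∎

## 5. An obstruction

Consider the following matrix, with columns labelled in order by $c=(c_1,c_2)=(0,0),(1,1),(0,1),(1,0)$:
$$\Phi=\begin{pmatrix}1&0&-1&0\\0&1&0&1\\1&0&1&1\\0&1&1&-1\\1&0&0&-1\\0&1&-1&0\end{pmatrix}\operatorname{diag}\Big(\frac1{\sqrt3},\frac1{\sqrt3},\frac12,\frac12\Big).$$
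Its columns are orthonormal. Their orthogonal complement has the orthogonal basis
$$v=(5,0,-1,3,-4,-3),\qquad v'=(0,5,-3,-1,3,-4),$$
with $\|v\|^2=\|v'\|^2=60$. The projection $Q=1-\Phi\Phi^*$ therefore satisfies
$$Qe_1=\frac v{12},\quad Qe_2=\frac{v'}{12},\quad Qe_5=\frac{-4v+3v'}{60},\quad Qe_6=\frac{-3v-4v'}{60}. \tag{4}$$

Put $\Gamma_j=u^j\Gamma u^{-j}$, and let $\Lambda$ be the group generated by all the $\Gamma_j$. Then $G=\Lambda\rtimes\langle u\rangle$.

A *configuration* consists of distinct integers $j_1,\dots,j_4$, characters $\delta,\delta':\Lambda\to\mathbb T$, and elements $g\in\Gamma_{j_1}$, $h\in\Gamma_{j_4}$, such that:

- $\delta$ is trivial on $\Gamma_{j_2},\Gamma_{j_3},\Gamma_{j_4}$, and $\delta(g)\ne1$;
- $\delta'$ is trivial on $\Gamma_{j_1},\Gamma_{j_2},\Gamma_{j_3}$, and $\delta'(h)\ne1$.

Given a configuration, set
$$(l_r)_{r=1}^6=(j_1,j_1,j_2,j_3,j_4,j_4),\qquad(\varepsilon_r)_{r=1}^6=(1,\delta,1,1,1,\delta'),\qquad\chi_c=\delta^{c_1}(\delta')^{c_2}.$$
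The zero pattern of $\Phi$ shows that
$$\Phi_{rc}\ne0\quad\Longrightarrow\quad\chi_c=\varepsilon_r\ \text{ on }\Gamma_{l_r}. \tag{5}$$

**Lemma 5.** *Fix a configuration and a Parseval wavelet. Let $\nu$ represent $\Lambda$ on $\mathcal L\ne0$, with $\nu(g)\nu(h)=\nu(h)\nu(g)$. Let $J_1,\dots,J_6:\mathcal L\to\mathcal W$ be isometries with orthogonal ranges, and define the isometry*
$$J:\mathcal L\otimes\mathbb C^6\to\mathcal K,\qquad J(\xi\otimes e_r)=V^{l_r}J_r\xi .$$
*Suppose that*

(i) *$\lambda(\gamma)J_r=J_r\,(\varepsilon_r\nu)(u^{l_r}\gamma u^{-l_r})$ for all $\gamma\in\Gamma$ and all $r$;*

(ii) *$J(\mathcal L\otimes\operatorname{ran}\Phi)\subset\Theta H$ and $J(\mathcal L\otimes\operatorname{ran}Q)\perp\Theta H$.*

*Then there is no orthonormal dilation in which $\tilde\pi(g)$ and $\tilde\pi(h)$ commute.*

*Proof.* Let $\rho$ be a model. The projection $P=1-\Theta\Theta^*$ commutes with $\rho$, and (ii) gives $PJ=J(1\otimes Q)$. By (i),
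$$\rho(x)J(\xi\otimes e_r)=\varepsilon_r(x)J(\nu(x)\xi\otimes e_r)\qquad(x\in\Gamma_{l_r}).$$
Applying $P$ gives the same identity with $Qe_r$ in place of $e_r$.

Hence $\rho(g)$ and $\rho(h)$ preserve $J(\mathcal L\otimes\operatorname{ran}Q)$, and act there as $\nu(g)\otimes X_g$ and $\nu(h)\otimes X_h$. The operator $X_g$ has eigenvectors $Qe_1,Qe_2$, with distinct eigenvalues $1,\delta(g)$. The operator $X_h$ has eigenvectors $Qe_5,Qe_6$, with distinct eigenvalues $1,\delta'(h)$. By (4) they have no common eigenvector, so they do not commute. Since $\nu(g)$ and $\nu(h)$ are commuting unitaries, $\rho(g)$ and $\rho(h)$ do not commute. ∎

### Necessity in Theorem A

Let $\Gamma$ be abelian and suppose that (T) fails. By Lemma 2, $B\not\subset AB_N$ for some $N\ge2$. Also $A\not\subset B$, since otherwise $B_n=B$ for all $n\geq1$.

**A configuration.** Suppose that characters $\eta_j$ of $\Gamma$, $j\in\mathbb Z$, satisfy
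$$\eta_{j+1}|_A=\eta_j\circ\theta . \tag{6}$$
Then $ue_j=e_{j-1}$ and $\gamma e_j=\eta_j(\gamma)e_j$ define a representation of $G$ on $\ell^2(\mathbb Z)$. The action of $\Lambda$ on $e_0$ is a character, which sends $u^j\gamma u^{-j}$ to $\eta_j(\gamma)$.

To construct $\delta$, choose $\eta_0$ trivial on $AB_N$, with $\eta_0(g)\ne1$ for some $g\in B$. Put $\eta_j=1$ for $j<0$. Suppose that $0\le j<N$ and that $\eta_j$ is trivial on $B_{N-j}$. Then $\eta_j\circ\theta$ is trivial on $A\cap B_{N-j-1}$. It therefore extends to a character $\eta_{j+1}$ of $\Gamma$ that is trivial on $B_{N-j-1}$. We reach $\eta_N=1$, and put $\eta_j=1$ for $j>N$.

To construct $\delta'$, choose $\eta_0'$ trivial on $B$, with $\eta_0'(h)\ne1$ for some $h\in A$. Put $\eta_j'=1$ for $j>0$. For $j<0$, solve (6) successively by extending characters from $B$ to $\Gamma$.

Since $B\subset\Gamma_1$ and $A\subset\Gamma_{-1}$, this is a configuration with
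$$(j_1,j_2,j_3,j_4)=(1,N,N+1,-1).$$
The elements $g$ and $h$ commute, because both lie in $\Gamma$.

**A wavelet.** Let $\nu$ be the regular representation of $\Lambda$ on $\mathcal L=\ell^2(\Lambda)$. Each representation $\gamma\mapsto(\varepsilon_r\nu)(u^{l_r}\gamma u^{-l_r})$ is equivalent to a multiple of the regular representation of $\Gamma$. So, with $I=\mathbb N$, there are isometries $J_r$ with orthogonal ranges satisfying (i).

Let $\Lambda$ act on $H_0=\mathcal L\otimes\mathbb C^4$ by $\nu\otimes\operatorname{diag}(\chi_c)$. Let $\pi$ be the induced representation of $G$, on $H=\bigoplus_jU^jH_0$. Define
$$C(U^{-j}f)=\sum_{r:\,l_r=j}J_r\,[(1\otimes\Phi)f]_r\qquad(f\in H_0).$$
This operator is bounded, and it is a $\Gamma$-intertwiner by (5) and (i).

For $f\in H_0$ we have $\Theta U^nf=V^nJ(1\otimes\Phi)f$. The spaces $V^n\operatorname{ran}J$ are mutually orthogonal, because the $J_r$ have orthogonal ranges. Hence $\Theta$ is an isometry and (ii) holds.

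We have obtained a Parseval wavelet. Since $g$ and $h$ commute in $G$, Lemma 5 shows that it has no orthonormal dilation. ∎

## 6. Smooth Euclidean examples

Let $M\in GL_d(\mathbb Q)$ be expanding, meaning that all its eigenvalues have modulus greater than one. Each $x\in\Lambda\subset G_M$ acts on $L^2(\mathbb R^d)$ as translation by a vector $y(x)$, with $y(u^jku^{-j})=M^jk$. For $s\in\mathbb R^d$, define the character $\omega_s(x)=e^{-2\pi i s\cdot y(x)}$ of $\Lambda$.

**Proposition 6.** *Suppose there is a configuration with $\delta=\omega_s$ and $\delta'=\omega_{s'}$. Then there is a Parseval wavelet $\psi\in L^2(\mathbb R^d)$, with $\hat\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$, that has no orthonormal dilation in which $\tilde\pi(g)$ and $\tilde\pi(h)$ commute.*

*Proof.* Put $R=M^{\mathsf T}$, $s_c=c_1s+c_2s'$, and $(t_r)_{r=1}^6=(0,s,0,0,0,s')$. The four $s_c$ are distinct, because evaluation at $g$ and $h$ distinguishes the $\chi_c$. Condition (5) becomes
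$$\Phi_{rc}\ne0\quad\Longrightarrow\quad R^{l_r}(s_c-t_r)\in\mathbb Z^d. \tag{7}$$

*Choice of supports.* Choose $\xi_0\in\mathbb R^d$ so that:

- the four points $\xi_0+s_c$ are nonzero and lie in distinct $R$-orbits;
- the six points $R^{l_r}(\xi_0+t_r)$ are distinct and nonzero modulo $\mathbb Z^d$.

For two rows with equal $l_r$, distinctness is automatic, since $R^{j_1}s$ and $R^{j_4}s'$ are not in $\mathbb Z^d$. The other requirements exclude only countably many $\xi_0$, since $R^n-1$ is invertible for $n\ne0$.

As $R$ is expanding, a compact subset of $\mathbb R^d\setminus\{0\}$ meets only finitely many of its $R$-dilates. So there are small open balls $O$ about $\xi_0$ and $F_0$ about $0$ such that:

- the sets $O+s_c$ are bounded away from $0$, and all the sets $R^n(O+s_c)$ are pairwise disjoint;
- the set $F_0$ and the six sets $F_r=R^{l_r}(O+t_r)$ project injectively onto pairwise disjoint subsets of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$.

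*The wavelet.* Take a real function $\beta\in C_c^\infty(O)$ that equals $\pi/2$ on a smaller ball $O'$. Put $m(R^n(\zeta+s_c))=\cos\beta(\zeta)$ for $\zeta\in O$, and $m=1$ elsewhere. Then $m$ is $R$-invariant and smooth away from $0$.

Choose a real $w\in C_c^\infty(F_0\setminus\{0\})$ with $\sum_nw(R^n\xi)^2=1$ for $\xi\neq0$. Such a function is obtained by normalizing a bump function in $F_0\setminus\{0\}$ that is positive somewhere on every nonzero orbit. Define
$$\hat\psi(\xi)=m(\xi)w(\xi)+\sum_{r,c}\Phi_{rc}\,\sin\beta(R^{-l_r}\xi-s_c).$$

*The Parseval identity.* Identify $\mathcal W=\ell^2(\mathbb Z^d)$ with $L^2(\mathbb T^d)$ by $e_k\mapsto e^{-2\pi ik\cdot\xi}$. Then $Cf$ is the periodization of $\hat f\hat\psi$.

Define isometries $J_r:L^2(O)\to L^2(\mathbb T^d)$, with values supported on the image of $F_r$, by
$$(J_r\varphi)(R^{l_r}(\zeta+t_r))=|\det M|^{-l_r/2}\varphi(\zeta).$$
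For $f\in L^2(\mathbb R^d)$, let $f_n\in L^2(O,\mathbb C^4)$ have components
$$f_{n,c}(\zeta)=|\det M|^{n/2}\hat f(R^n(\zeta+s_c)).$$
We have $\widehat{U^{-j}f}=|\det M|^{-j/2}\hat f\circ R^{-j}$. Together with (7), this gives
$$CU^{-j}f=m\,w\,\widehat{U^{-j}f}+\sum_{r=1}^6J_r\big(\sin\beta\cdot[\Phi f_{l_r-j}]_r\big). \tag{8}$$
The seven terms have disjoint supports in $\mathbb T^d$. Since $\Phi^*\Phi=1$,
$$\sum_j\|CU^{-j}f\|^2=\int m^2|\hat f|^2+\sum_n\|\sin\beta\cdot f_n\|^2=\int m^2|\hat f|^2+\int(1-m^2)|\hat f|^2=\|f\|^2 .$$
So $\psi$ is a Parseval wavelet.

*The obstruction.* Restrict the $J_r$ to $\mathcal L=L^2(O')$, and let $\nu(x)$ be multiplication by $\zeta\mapsto\omega_\zeta(x)$. These operators commute. Condition (i) of Lemma 5 follows from the definition of $J_r$.

By (8), $J^*\Theta f=\Phi f_0|_{O'}$ for every $f$. Hence $J(\mathcal L\otimes\operatorname{ran}Q)\perp\Theta H$. If $\hat f$ is supported in $\bigcup_c(O'+s_c)$, then (8) gives $\Theta f=J\Phi f_0$, and $f_0$ can be any element of $\mathcal L\otimes\mathbb C^4$. Thus (ii) holds, and Lemma 5 applies. ∎

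**Proof of Theorem E.** (1) Let $M=q/p$, so that $G_M=BS(p,q)$. Take
$$(j_1,j_2,j_3,j_4)=(0,1,2,3),\quad s=p^3/q,\quad s'=p^2,\quad g=t,\quad h=u^3tu^{-3}.$$
For $j=0,1,2,3$, the numbers $M^js$ are $p^3/q,\ p^2,\ pq,\ q^2$. The numbers $M^js'$ are $p^2,\ pq,\ q^2,\ q^3/p$. So this is a configuration, and Proposition 6 applies.

(2) Let
$$M(x_1,x_2,x_3,x_4)=(6x_4,\ 3x_1,\ \tfrac32x_2,\ 3x_3).$$
Then $M^4=81$, so $M$ is expanding. We have
$$\begin{aligned}
M\mathbb Z^4&=6\mathbb Z\times3\mathbb Z\times\tfrac32\mathbb Z\times3\mathbb Z,\\
M^6\mathbb Z^4\subset M^2\mathbb Z^4&=18\mathbb Z\times18\mathbb Z\times\tfrac92\mathbb Z\times\tfrac92\mathbb Z,\\
M^{-1}\mathbb Z^4&=\tfrac13\mathbb Z\times\tfrac23\mathbb Z\times\tfrac13\mathbb Z\times\tfrac16\mathbb Z .
\end{aligned}$$
Take $(j_1,j_2,j_3,j_4)=(1,2,6,-1)$, $s=(0,\tfrac32,0,0)$ and $s'=(\tfrac12,0,0,0)$. Take $g=(0,3,0,0)\in B\subset\Gamma_1$ and $h=(1,0,0,0)\in A\subset\Gamma_{-1}$.

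This is a configuration, with $\delta(g)=\delta'(h)=-1$. The elements $g$ and $h$ commute in $G_M$. So the wavelet given by Proposition 6 has no orthonormal dilation. ∎
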